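\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\lu}{\underline u}
\newcommand{\uu}{\overline u}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The critical dimension in De Giorgi's conjecture for symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded solutions of
$$-\Delta u=H(u)\quad\text{in }\R^n,$$
where the Jacobian matrix of $H:\R^m\to\R^m$ is symmetric with nonnegative off-diagonal entries. Fazly and Ghoussoub proved that the components of $u$ are one-dimensional if $u$ is monotone and $n\le3$, or if $u$ is stable and $n\le2$. We show that both dimensions are optimal. For a smooth $H$ we construct a bounded monotone solution in $\R^4$ and a bounded stable solution in $\R^3$, none of whose components is one-dimensional. Thus De Giorgi's conjecture for symmetric systems holds if and only if $n\le3$. One dimension higher, we give counterexamples with a polynomial nonlinearity and with the energy growth of a single interface.
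\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with bounded solutions of the system
\begin{equation}\label{main}
-\Delta u=H(u)\quad\text{in }\R^n,
\end{equation}
where $u=(u_1,\dots,u_m)$ and $H\in C^1(\R^m;\R^m)$. Following Fazly \cite{faz}, we call the system \emph{symmetric} if $\partial_jH_i=\partial_iH_j$, that is, if $H$ is a gradient. It is \emph{cooperative} if $\partial_jH_i\ge0$ for $i\ne j$. A function is \emph{one-dimensional} if it depends only on $e\cdot x$ for some vector $e$. The following notions come from \cite{fg,faz}.

\begin{dfn}
A solution $u$ of \eqref{main} is stable if there are positive functions $\zeta_1,\dots,\zeta_m$ with
\begin{equation}\label{lin}
-\Delta\zeta_i=\sum_{j=1}^m\partial_jH_i(u)\zeta_j\quad\text{in }\R^n.
\end{equation}
It is $H$-monotone if no $\partial_nu_i$ vanishes anywhere and $\partial_jH_i(u)\,\partial_nu_i\,\partial_nu_j\ge0$ for $i\neq j$.
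\end{dfn}

No sign is imposed on the diagonal entries, since that would exclude the Allen--Cahn equation $-\Delta u=u-u^3$.

For this equation, De Giorgi conjectured that bounded monotone solutions are one-dimensional when $n\le8$. This was proved by Ghoussoub and Gui \cite{gg} for $n=2$ and by Ambrosio and Cabr\'e \cite{ac} for $n=3$; see \cite{aac} for general nonlinearities. Savin \cite{savin} treated $n\le8$ under a limit condition. Del Pino, Kowalczyk and Wei \cite{dkw} found counterexamples for $n\ge9$, and Pacard and Wei \cite{pw} found stable solutions in $\R^8$ that are not one-dimensional. Recently, stable solutions in $\R^3$, and hence monotone solutions in $\R^4$, were classified in \cite{llw} and \cite{cff}. The preprint \cite{oai} announces the full ranges $n\le7$ and $n\le8$.

For systems, interest in the question grew out of the phase separation model studied in \cite{blwz}. Fazly and Ghoussoub \cite{fg} formulated the analogue of De Giorgi's conjecture for $H$-monotone solutions of gradient systems. They worked with orientable systems, a class containing the cooperative ones. They proved that the components of a bounded solution are one-dimensional provided that
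\begin{itemize}
\item the solution is $H$-monotone and $n\le3$, or
\item the solution is stable and $n\le2$.
\end{itemize}
See also \cite[Theorem 3.3]{faz}, and \cite{faz2} for quasilinear systems. The main tool is a linear Liouville theorem, refined in \cite[Theorem 3.1]{faz}. It shows that, in any dimension, a stable solution of a cooperative symmetric system has one-dimensional components if
\begin{equation}\label{growth}
\int_{B_R}|\nabla u|^2\le CR^2\log R\quad\text{for }R\ge2.
\end{equation}
To our knowledge, the dimensions $4\le n\le8$ for monotone solutions and $3\le n\le7$ for stable solutions have remained open.

In this paper we settle all these cases, and the answer differs from the scalar one. In Theorem \ref{thm1} we construct a smooth, cooperative, symmetric system that has a bounded $H$-monotone solution in every dimension $n\ge4$ and a bounded stable solution in every dimension $n\ge3$. No component of these solutions is one-dimensional, and every off-diagonal entry $\partial_jH_i(u(x))$ is positive at every point. The stable solution in $\R^3$ has Dirichlet energy at most $R^2e^{C\sqrt{\log R}}$, so \eqref{growth} cannot be relaxed by any power of $R$. In Theorem \ref{thm2} we give examples with polynomial $H$ and energy $O(R^{n-1})$, monotone for $n\ge5$ and stable for $n\ge4$.

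The examples rest on a simple observation. Interfaces of different Allen--Cahn components can cross, and $d+1$ of them can enclose a simplex in $\R^d$. A product of nonnegative nondecreasing functions of these components then gives a cooperative coupling that acts only near the simplex. For $d\ge4$ a flat interface withstands a small localized force, because $\R^{d-1}$ carries nonconstant positive superharmonic functions. For $d=3$ it does not, and \eqref{growth} rules out any configuration with finitely many nearly flat interfaces. We therefore hold each interface in place by very many tiny simplices. Their faces are new interfaces, which are held in place in the same way, and so on indefinitely.

Two classical ideas are used. Barriers made from the one-dimensional profile and an additive correction are familiar from front propagation; see \cite{ess}. Monotone solutions are obtained as normalized limits on long cylinders, as in Berestycki--Nirenberg \cite{bn} and Jerison--Monneau \cite{jm}. Finitely many logarithmically diverging interfaces in $\R^3$ appear, for the scalar equation, in \cite{adw}.

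In Section \ref{sPair} we reduce the problem to finding a suitable pair of barriers. These are built in Section \ref{sBar}, and the theorems are proved in Section \ref{sThm}.

\section{The notion of barrier pairs}\label{sPair}

We write $\br x=(1+|x|^2)^{1/2}$. Inequalities between vectors are understood componentwise.

\begin{dfn}\label{pair}
Let $G,\Gamma\in C^\infty(\R^m)$, and let $Q\subset\R^m$ be a compact box on which $\partial_i\partial_jG\ge0$ for $i\ne j$ and
\begin{equation}\label{signs}
\Gamma\ge0,\qquad\partial_i\Gamma\ge0,\qquad\partial_i\partial_j\Gamma\ge0\quad(i\ne j).
\end{equation}
A barrier pair for $(G,\Gamma)$ in $\R^d$ consists of maps $\lu\le\uu$ in $C^2(\R^d;Q)$ such that, for some $c_0>0$ and all $i$,
\begin{gather}
-\Delta\lu_i\le\partial_iG(\lu),\qquad-\Delta\uu_i\ge\partial_iG(\uu)+c_0\br x^{-8},\label{pair1}\\
\Gamma(\lu(0))>0,\qquad\lim_{|x|\to\infty}\Gamma(\uu(x))=0.\label{pair2}
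\end{gather}
\end{dfn}

We now add one variable and one component. Let $n=d+1$ and $x=(x',x_n)$. Fix $q\in C^\infty(\R)$ with
\begin{equation}\label{q}
q(0)=q(1)=0,\qquad0<q(t)\le t\ \text{ on }(0,1),\qquad tq'(t)>q(t)\ \text{ on }(0,\tfrac13],
\end{equation}
and put $K(t)=\int_0^tq$. One admissible choice is $t^2(1-t)$. Another is $\exp(-1/(t(1-t)))$, extended by zero outside $(0,1)$. Fix also a smooth function $\Gamma_0$ that satisfies \eqref{signs} and $\Gamma_0\le\frac14$ on $Q$. We assume that
\begin{equation}\label{strict}
\partial_i(\Gamma+\Gamma_0)>0,\qquad\partial_i\partial_j(\Gamma+\Gamma_0)>0\quad(i\ne j)
\end{equation}
at every point lying between $\lu(x')$ and $\uu(x')$ for some $x'$. For parameters $\mu,\theta$ set
\begin{equation}\label{pot}
\mathcal H(u,w)=G(u)-\frac{w^2}2+\theta^2K\Big(\frac w\theta\Big)P(u),\qquad P=\mu\Gamma+\Gamma_0.
\end{equation}

\begin{lemma}\label{mono}
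Let $\lu,\uu$ be a barrier pair in $\R^d$. There are $\mu,\theta>0$ such that \eqref{main}, with $H=\nabla\mathcal H$, has a smooth solution $(u,w)$ in $\R^{d+1}$ satisfying
$$\lu(x')\le u\le\uu(x'),\quad0<w<\theta,\quad w\le Ce^{-|x'|/2},\quad\partial_nu_i>0,\quad\partial_nw>0.$$
All off-diagonal entries of $D^2\mathcal H(u,w)$ are positive in $\R^{d+1}$.
\end{lemma}

\begin{proof}
In terms of $X=(u,W)$, where $W=w/\theta$, the system reads
\begin{equation}\label{sysW}
-\Delta u=\nabla G(u)+\theta^2K(W)\nabla P(u),\qquad-\Delta W=-W+P(u)q(W).
\end{equation}
We abbreviate it as $-\Delta X=F_\mu(X)$. It is cooperative on $Q\times[0,1]$.

\emph{Step 1. Choice of constants.} Choose $r,\gamma>0$ with $\Gamma(\lu)\ge\gamma$ for $|x'|\le r$, and let $\psi(x)=\frac12(1-|x|^2/r^2)_+^3$. We have $\Delta\psi>\psi$ at the points of $B_r$ close to $\partial B_r$. Hence there is $\mu_1>0$ such that
\begin{equation}\label{psi}
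-\Delta\psi+\psi<\mu_1\gamma\,q(\psi)\quad\text{in }B_r.
\end{equation}
Choose $\rho>r$ with $\mu_1\Gamma(\uu)\le\frac14$ for $|x'|\ge\rho$, and put $\overline W=\min\{1,e^{(\rho-|x'|)/2}\}$. For every $\mu\in[0,\mu_1]$ we have $-\Delta\overline W+\overline W\ge P(\uu)q(\overline W)$ weakly. Finally, choose $\theta$ so small that
$$\theta^2K(\overline W)|\nabla P(\uu)|\le c_0\br{x'}^{-8}\quad\text{for all }\mu\in[0,\mu_1].$$
For all these $\mu$, $\underline X=(\lu,0)$ is a subsolution of \eqref{sysW} and $\overline X=(\uu,\overline W)$ is a supersolution.

\emph{Step 2. Solutions in cylinders.} Let $\Omega_R=\{|x'|<R,\ |x_n|<R\}$. Let $\mathcal K$ be the closed convex set of continuous maps $X$ on $\overline\Omega_R$ that are nondecreasing in $x_n$ and satisfy $\underline X\le X\le\overline X$. For $X\in\mathcal K$ put $a(X)=\max_{x'}W(x',0)$. Let $\mu(X)\in[0,\mu_1]$ be a continuous function of $a(X)$, equal to $\mu_1$ if $a(X)\le\frac14$ and to $0$ if $a(X)\ge\frac13$.

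Take $\Lambda>0$ so large that all the maps $F_\mu+\Lambda\,\mathrm{Id}$ preserve order on $Q\times[0,1]$. Define $TX$ by
$$(-\Delta+\Lambda)TX=F_{\mu(X)}(X)+\Lambda X\ \text{ in }\Omega_R,\qquad TX=\underline X+\frac{x_n+R}{2R}(\overline X-\underline X)\ \text{ on }\partial\Omega_R.$$
The maximum principle gives $\underline X\le TX\le\overline X$. For $0<t<2R$, the difference $TX(\cdot+te_n)-TX$ is therefore nonnegative on the boundary of $\Omega_R\cap(\Omega_R-te_n)$, and by the maximum principle also inside. So $T$ maps $\mathcal K$ into itself. It is continuous and compact, and Schauder's theorem gives a fixed point $X$. It solves \eqref{sysW} with $\mu=\mu(X)$, and $W>0$ in $\Omega_R$.

We claim that $\frac14<a(X)<\frac13$ for large $R$. If $a(X)\ge\frac13$, then $\mu=0$ and $-\Delta W+\frac34W\le0$. Thus $W\le e^{(x_n-R)/2}+e^{(\rho-R)/2}$, a contradiction. If $a(X)\le\frac14$, then $\mu=\mu_1$. Slide $\psi(x-te_n)$ from $t=R+r$ down to $t=0$. Since $W=1$ on $\{|x'|\le r,\ x_n=R\}$, a first contact with $W$ in $\{|x'|\le r,\ x_n\ge-r\}$ would occur at an interior point where the translate of $\psi$ is positive. This is excluded by \eqref{psi}. Hence $W(0)\ge\frac12$, again a contradiction.

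Differentiating the last equation of \eqref{sysW} gives
\begin{equation}\label{dW}
(-\Delta+1-P(u)q'(W))\,\partial_nW=q(W)\nabla P(u)\cdot\partial_nu\ge0.
\end{equation}
So $\partial_nW>0$ in $\Omega_R$. Multiplying by $\xi^2/\partial_nW$ and integrating by parts, we obtain
\begin{equation}\label{stW}
\int P(u)q'(W)\xi^2\le\int(|\nabla\xi|^2+\xi^2)\quad\text{for }\xi\in C_c^1(\Omega_R).
\end{equation}

\emph{Step 3. The limit.} Along a sequence $R\to\infty$ we obtain an entire solution of \eqref{sysW} for some $\mu\in[0,\mu_1]$. It lies between the barriers, is nondecreasing in $x_n$, and satisfies \eqref{stW} in $\R^n$. Since $W\le\overline W$, it also satisfies $\frac14\le\max W(\cdot,0)\le\frac13$. The maximum principle gives $0<W<1$. It also gives $\mu>0$, since otherwise $-\Delta W+\frac34W\le0$ in $\R^n$.

Suppose that $\partial_nW$ vanishes somewhere. By \eqref{dW} it vanishes identically. Then $0<W\le\frac13$, and $P(u)=(W-\Delta W)/q(W)$ does not depend on $x_n$. Both $W$ and $\nabla W$ decay exponentially in $x'$. Test \eqref{stW} with $W(x')\chi(x_n/t)$, where $\chi$ is a cutoff function, and let $t\to\infty$. Using the equation for $W$ we get
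$$\int_{\R^d}P(u)\,W\,\big(Wq'(W)-q(W)\big)\,dx'\le0.$$
By \eqref{q}, $P(u)\equiv0$. Hence $W\equiv0$, which is false. Thus $\partial_nW>0$.

The off-diagonal entries of $D^2\mathcal H(u,w)$ are positive by \eqref{strict}, because $\mu>0$ and $0<W<1$. If $\partial_nu_i$ vanished at a point, the differentiated equation would give $-\Delta\partial_nu_i>0$ at a minimum. Therefore $\partial_nu_i>0$.
\end{proof}

\begin{lemma}\label{stab}
The limit $(u^\infty,w^\infty)=\lim_{x_n\to+\infty}(u,w)$ is a stable solution of the same system in $\R^d$. It satisfies $\lu\le u^\infty\le\uu$ and $0<w^\infty\le Ce^{-|x'|/2}$, and all off-diagonal entries of $D^2\mathcal H(u^\infty,w^\infty)$ are positive.
\end{lemma}

\begin{proof}
By elliptic estimates the limit is a solution, and its equation gives $w^\infty<\theta$. Only stability remains to be shown, and the argument is standard; compare \cite{fg}.

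Let $A=D^2\mathcal H(u,w)$ and $\zeta=\partial_n(u,w)$. Multiply \eqref{lin} by $\xi_i^2/\zeta_i$, integrate and add. Since $\zeta_j\xi_i^2/\zeta_i+\zeta_i\xi_j^2/\zeta_j\ge2\xi_i\xi_j$, we get $\int A\xi\cdot\xi\le\int|\nabla\xi|^2$ for compactly supported $\xi$. By translation and a long cutoff in $x_n$, the same inequality holds in $\R^d$ for $A^\infty=D^2\mathcal H(u^\infty,w^\infty)$.

By strict domain monotonicity, the cooperative operator $-\Delta-A^\infty$ has a positive first Dirichlet eigenvalue in every ball. Hence in $B_R$ there is a nonnegative solution $\zeta^R$ of \eqref{lin} with boundary values $(1,\dots,1)$. The sum $S$ of its components satisfies $|\Delta S|\le CS$. By Harnack's inequality, $\zeta^R/S(0)$ converges along a sequence to a nonnegative, nontrivial entire solution. All its components are positive, by the strong maximum principle and the positivity of the off-diagonal entries.
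\end{proof}

\section{Barrier pairs for symmetric systems}\label{sBar}

Let $f(t)=2t(1-t^2)$, $U=\tanh$ and $\cN v=-\Delta v-f(v)$. Thus $\cN U=0$, $|U''|\le2U'$ and $U'(t)\le4e^{-2|t|}$. We record two computations.

First, write $x=(y,z)\in\R^{d-1}\times\R$. For a smooth function $h(y)$ with $|\nabla h|\le1$, put $D_h=(z-h)/\br{\nabla h}$. Then
\begin{equation}\label{graph}
\begin{gathered}
\cN U(D_h)=U'(D_h)\Big[\frac{\Delta h}{\br{\nabla h}}+O\big(\br{z-h}^2\mathcal E_h\big)\Big],\\
\mathcal E_h=|\nabla h|^2|D^2h|+|D^2h|^2+|\nabla h||D^3h|.
\end{gathered}
\end{equation}
Indeed, the left-hand side equals $-U'\Delta D_h+U''(1-|\nabla D_h|^2)$. With $\gamma=\br{\nabla h}^{-1}$ and $s=z-h$ we have
$$\Delta D_h=-\gamma\Delta h-2\nabla h\cdot\nabla\gamma+s\Delta\gamma,\qquad|\nabla D_h|^2-1=-2s\gamma\nabla h\cdot\nabla\gamma+s^2|\nabla\gamma|^2.$$
It remains to use $|\nabla\gamma|\le|\nabla h||D^2h|$ and $|\Delta\gamma|\le C\mathcal E_h$.

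Second, if $v$ and $v+\varphi$ take values in $[-2,2]$, then
$$\cN(v+\varphi)=\cN v+L\varphi,\qquad L=-\Delta-V,\qquad V=\int_0^1f'(v+t\varphi)\,dt.$$
Here $|V|\le22$. Moreover $V\le-2$ wherever $v$ and $v+\varphi$ are both at least $0.9$ or both at most $-0.9$. Consequently
\begin{equation}\label{L}
L\phi\ge(2-a)\phi-24\phi\,\one_{\{V>-2\}}\quad\text{if }\phi\ge0\text{ and }\Delta\phi\le a\phi.
\end{equation}

\subsection{Five hyperplanes in four dimensions}

Let $a_1,\dots,a_5$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^4$.

\begin{lemma}\label{four}
Let $G=\sum_{i=1}^5(u_i^2-u_i^4/2)$, $\Gamma=\prod_{i=1}^5(1+u_i)$ and $Q=[-1,2]^5$. There is a barrier pair in $\R^4$ with $\lu_i=U(a_i\cdot x)$ such that $\uu-\lu\to0$ at infinity and $\uu_i-\lu_i\le C(e^{-|a_i\cdot x|}+\br x^{-8})$.
\end{lemma}

\begin{proof}
Write $x=y+za_i$ with $y\in a_i^\perp\cong\R^3$. For small $\varepsilon>0$ set
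$$h=-\varepsilon\br y^{-1/2},\qquad s=z-h,\qquad\eta=\varepsilon^2(400+|x|^2)^{-4},\qquad\uu_i=U(D_h)+\eta.$$
Then $\Delta h\ge\frac\varepsilon4\br y^{-5/2}$, $\mathcal E_h\le C\varepsilon^2\br y^{-5}$ and $\Delta\eta\le\eta/2$.

Where $|s|\le\varepsilon^{-1/4}\br y$ we have $D_h\ge z$, and \eqref{graph} gives $\cN U(D_h)\ge\frac\varepsilon8\br y^{-5/2}U'(D_h)$. This exceeds $24\eta$ when $|s|\le2$. In the remaining region, both $|\cN U(D_h)|$ and $|U(D_h)-U(z)|$ are at most $Ce^{-|s|}\le\eta/2$. Hence $\uu_i\ge\lu_i$, and \eqref{L} gives $\cN\uu_i\ge\eta$. Finally, \eqref{pair2} follows from $\lu(0)=0$ and $\min_ia_i\cdot x\le-|x|/4$.
\end{proof}

\subsection{A single sheet in three dimensions}

For $k\ge0$ put
$$\delta_k=100^{-k}\delta_0,\qquad N_k=\lceil e^{20/\delta_k}\rceil,\qquad M_k=e^{25/\delta_k},\qquad R_k=e^{1/\delta_k^2},$$
where $\delta_0$ is a sufficiently small absolute constant. In the rest of this section, $C$ is independent of $k$ and $\delta_0$. The symbol $o(\cdot)$ refers to $\delta_0\to0$ and is uniform in everything else. Note that $R_{k+1}=R_k^{10000}$, and that every fixed power of $M_{k+1}$, $N_{k+1}$ or $\log R_{k+1}$ is $R_k^{o(1)}$. Let
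$$\eta(x)=(R_0^2+|x|^2)^{-4}\quad(x\in\R^3),\qquad\Phi(y)=\log(1+\br y)\quad(y\in\R^2).$$
Direct computation gives
$$\Delta\eta\le\eta/2,\qquad\Delta\Phi=\br y^{-3},\qquad\Delta\br y^{-1}=\br y^{-3}-3\br y^{-5},$$
and $|\Phi(y)-\Phi(y')|\le\log(1+|y-y'|)$.

A \emph{sheet of generation $k$} is specified by the following data.
\begin{itemize}
\item A unit vector $e$, which gives coordinates $x=y+ze$ with $y\in e^\perp$.
\item A \emph{base point} $p_0=(y_0,z_0)$ with $|p_0|\le2R_k$ and $z_0>0$. If $k\ge1$ we require $z_0\ge R_k^{1/2}/2$.
\item A \emph{slope} $c\in[100,M_k]$.
\item Points $y_1,\dots,y_N\in e^\perp$, where $N=N_{k+1}$, with $|y_j|\le R_{k+1}$ and $|y_j-y_l|\ge R_{k+1}^{1/2}$ for $0\le j<l\le N$.
\end{itemize}
The sheet is the graph of
$$h(y)=z_0+\frac cN\sum_{j=1}^N\big(\Phi(y-y_j)-\Phi(y_0-y_j)\big).$$
Its \emph{anchors} are the points $p_j=(y_j,h(y_j))$, $1\le j\le N$. We write $s=z-h(y)$ and $\ell(y)=10\log(R_k^2+|y|^2)$, and call $\mathcal T=\{|s|\le2\ell\}$ its \emph{tube}. Since $h-z_0-c\log\br y=O(c\log R_{k+1})$, we have
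\begin{equation}\label{tube}
|z-z_0-c\log\br y|\le40\log\br y+R_k^{1/8}\quad\text{in }\mathcal T.
\end{equation}
In particular $z\ge R_k^{1/2}/4$ in $\mathcal T$ if $k\ge1$. For all $k$ it follows that
\begin{equation}\label{eta}
C^{-1}(R_k^2+|y|^2)^{-4}\le\eta\le C(R_k+|y|)^{-4}\quad\text{in }\mathcal T.
\end{equation}

The next lemma says that very weak forces at the anchors allow the sheet to resist a much stronger force at its base point.

\begin{lemma}\label{sheet}
Consider a sheet of generation $k$, and write $\delta=\delta_k$, $\delta'=\delta_{k+1}$. Then $|\nabla h|=o(1)$, and there are functions $v^-\le v^+$ in $C^2(\R^3)$ such that
\begin{enumerate}
\item[(i)] $v^\pm=\sgn s\pm\eta$ outside $\mathcal T$ and near $\partial\mathcal T$;
\item[(ii)] $|v^\pm-U(s\pm\delta)|\le\delta/10$ in $\mathcal T$;
\item[(iii)] the following inequalities hold in $\R^3$:
\begin{align*}
\cN v^+&\ge\eta+\delta^{11}\one_{B_1(p_0)},\\
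\cN v^-&\le-\eta-\delta^{11}\one_{B_1(p_0)}+e^{-18/\delta'}\sum_{j=1}^N\one_{B_{\delta'/2}(p_j)}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
All sums run over $1\le j\le N$. Put $\lambda=\delta^{10}$ and $\varepsilon=c/N$, so that $100/N\le\varepsilon\le e^{-19/\delta'}\le\lambda$. Let
$$r_j=\br{y-y_j},\qquad r=\min_{0\le j\le N}r_j,\qquad A_t=\lambda r_0^{-t}+\varepsilon\sum r_j^{-t}.$$

\emph{Step 1. Two nearby graphs.} Define
$$h_+=h-\delta+\rho,\qquad h_-=h+\delta-\rho-4\varepsilon\sum r_j^{-1},$$
where $\rho=\lambda\big(\Phi(y-y_0)-N^{-1}\sum\Phi(y-y_j)\big)$. Then $|\rho|\le C\lambda\log R_{k+1}=o(\delta)$. The derivatives of order $t=1,2,3$ of $h$ and $h_\pm$ are bounded by $CA_t$, and
\begin{equation}\label{laph}
\Delta h_+\ge0.99A_3,\qquad\Delta h_-\le-A_3+12\varepsilon\sum\one_{\{r_j\le4\}}.
\end{equation}

Let $\mu\in\{\lambda,\varepsilon\}$ be the weight of an index at which the minimum $r$ is attained. If $r\le R_{k+1}^{1/4}$, all other $r_j$ are at least $R_{k+1}^{1/2}/2$, and so $A_1\le2\mu/r$. If $r>R_{k+1}^{1/4}$, we use $A_1\le2c/r$ and $c^3\le\lambda\mu r^{1/2}$. In both cases
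$$A_1\le2\lambda r^{-1/2},\qquad A_1^3/r\le8\lambda\mu r^{-7/2}\le8\lambda r^{-1/2}A_3.$$
In particular $|\nabla h|=o(1)$. Since $A_2\le A_1/r$ and $A_2^2\le A_1A_3$, we obtain $\mathcal E_{h_\pm}\le C\lambda r^{-1/2}A_3$. Also $\ell\le C(\delta^{-2}+\log r)$, so that $\ell^2\lambda r^{-1/2}\le C\delta^6$. Therefore $\ell^2\mathcal E_{h_\pm}=o(A_3)$, and the functions $D_\pm=D_{h_\pm}$ satisfy
\begin{equation}\label{Dpm}
D_\pm=s\pm\delta+o(\delta)\quad\text{in }\mathcal T.
\end{equation}
From \eqref{graph} and \eqref{laph} we conclude that in $\mathcal T$
\begin{equation}\label{NU}
\begin{aligned}
\cN U(D_+)&\ge\tfrac12A_3U'(s),\\
\cN U(D_-)&\le-\tfrac12A_3U'(s)+13\varepsilon U'(s)\sum\one_{\{r_j\le4\}}.
\end{aligned}
\end{equation}

\emph{Step 2. Corrections at the anchors.} We shall move the last error into the balls $B_{\delta'/2}(p_j)$. Let $b_j=e^{-\br{x-p_j}}$. Then $\Delta b_j\le b_j$ and $\varepsilon\sum b_j\le CA_3$. By \eqref{eta}, $\eta=o(A_3)$ in $\mathcal T$. So there is an absolute constant $\kappa\in(0,1)$ with
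\begin{equation}\label{kappa}
24\Big(\eta+\kappa\varepsilon\sum b_j\Big)\le\tfrac14A_3U'(s)\quad\text{for }|s|\le2.
\end{equation}
Where $r_j\le4$ we have $U'(s)\le Ce^{-2|x-p_j|}$. Choose an absolute constant $Z>2$ such that $13U'(s)\le\kappa b_j$ whenever $r_j\le4$ and $|x-p_j|\ge Z-1$. Fix $\alpha>1$ with $\alpha(\alpha-1)\ge23Z^2$, and set
$$E_j=\kappa_1\,\chi_1\Big(\frac{x-p_j}{\delta'}\Big)\big(|x-p_j|^{-\alpha}-Z^{-\alpha}\big)_+^3.$$
Here $\chi_1\ge0$ is smooth, vanishes near $0$ and equals $1$ outside $B_{1/2}$. The absolute constant $\kappa_1$ is chosen so that $E_j\ge13$ for $\delta'/2\le|x-p_j|\le Z-1$. The $E_j$ have disjoint supports and $\|E_j\|_{C^2}\le(\delta')^{-C}$. Outside $B_{\delta'/2}(p_j)$ they satisfy
\begin{equation}\label{E}
\Delta E_j\ge23E_j,\qquad13U'(s)\one_{\{r_j\le4\}}\le\kappa b_j+E_j.
\end{equation}
Put $J=\varepsilon\sum(\kappa b_j-E_j)$, and note that $J=o(\delta)$.

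\emph{Step 3. The barriers.} Take $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and define
\begin{align*}
v^+&=\sgn s+\chi(s/\ell)\big(U(D_+)-\sgn s\big)+\eta,\\
v^-&=\sgn s+\chi(s/\ell)\big(U(D_-)-J-\sgn s\big)-\eta.
\end{align*}
Property (i) is clear, and (ii) follows from \eqref{Dpm} and \eqref{eta}. In $\mathcal T$ we have $D_+\ge D_-$. The function $J$ can be negative only within distance $Z$ of an anchor, where $U(D_+)-U(D_-)\ge\delta/C$. Hence $v^-\le v^+$.

Suppose that $|s|\le\ell$. Linearize about $U(D_\pm)$; then $V\le-2$ for $|s|\ge2$. By \eqref{L}, \eqref{NU} and \eqref{kappa},
\begin{align*}
\cN v^+&\ge\eta+\tfrac14A_3U'(s),\\
\cN v^-&\le-\eta-\tfrac14A_3U'(s)+\varepsilon\sum\big(13U'(s)\one_{\{r_j\le4\}}-\kappa b_j+LE_j\big).
\end{align*}
Outside $B_{\delta'/2}(p_j)$, \eqref{E} gives $LE_j\le-E_j$, so the $j$th summand is nonpositive. Inside this ball the summand is at most $(\delta')^{-C}$, and $\varepsilon(\delta')^{-C}\le e^{-18/\delta'}$. In $B_1(p_0)$ we have $\frac14A_3U'(s)\ge\lambda/C\ge\delta^{11}$. This gives (iii) for $|s|\le\ell$.

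Suppose that $\ell\le|s|\le2\ell$. Then $|x-p_j|\ge\ell/2$ and $E_j=0$. The terms containing $\chi$, and their derivatives up to order two, are bounded by
$$Cce^{-\ell/2}=Cc(R_k^2+|y|^2)^{-5}=o(\eta).$$
For $|s|\ge2\ell$ these terms vanish. Linearizing about $\sgn s$ and using \eqref{L}, we get $\pm\cN v^\pm\ge(\frac32-o(1))\eta$ for $|s|\ge\ell$. This completes the proof of (iii).
\end{proof}

\subsection{Infinitely many sheets}

We split $\{1,\dots,16\}$ into four \emph{families} $I_1,\dots,I_4$ of four indices each, and put
$$\sigma_1=\sigma_2=1,\quad\sigma_3=\sigma_4=-1,\qquad J_1=J_3=I_2\cup I_4,\quad J_2=J_4=I_1\cup I_3.$$
Let $g(t)=e^{-1/t}$ for $t>0$ and $g(t)=0$ otherwise. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,-\frac12]$ and $\beta'(t)=g(-t)$ for $t\ge-\frac14$. Define
\begin{equation}\label{G}
\begin{gathered}
\Gamma_\nu(u)=\prod_{i\in I_\nu}g(\sigma_\nu u_i),\\
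G(u)=\sum_{i=1}^{16}\Big(u_i^2-\frac{u_i^4}2\Big)+\sum_{\nu=1}^4\Gamma_\nu(u)\sum_{j\in J_\nu}\beta(\sigma_\nu u_j).
\end{gathered}
\end{equation}
Since $g,g',\beta,\beta'\ge0$ and $\sigma_\nu^2=1$, we have $\partial_i\partial_jG\ge0$ on $\R^{16}$ for $i\ne j$. Likewise $\Gamma_1$ satisfies \eqref{signs} on $\R^{16}$.

For each $\nu$, let $a_i$, $i\in I_\nu$, be the vertices of a regular tetrahedron inscribed in the unit sphere. Then
\begin{equation}\label{tet}
\sum_{i\in I_\nu}a_i=0,\qquad\min_{i\in I_\nu}a_i\cdot x\le-|x|/3.
\end{equation}
We rotate the four tetrahedra generically, so that no vector $a_S=\sum_{i\in S}a_i$ with $\emptyset\ne S\subsetneq I_\nu$ is parallel to an $a_j$ with $j\notin I_\nu$.

We define points called \emph{sites}, each with a generation and a family. The only site of generation $0$ is the origin, and its family is $1$. A site $p$ of generation $k$ and family $\nu$ produces, for each $i\in I_\nu$, two sheets of generation $k$, which we assign to the component $i$. They are determined by the following rules.
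\begin{itemize}
\item The \emph{front} sheet has base point $p-2\delta_ka_i$, and the \emph{back} sheet has base point $p+R_k^{1/4}a_i$.
\item For each of them, $e=\pm a_i$ is chosen so that $z_0>0$.
\item The slope is $100$ times the rank of $z_0$, in increasing order, among the sheets of component $i$ with the same $e$.
\item The \emph{orientation} is $\omega=\sigma_\nu\,e\cdot a_i$ for the front sheet and $\omega=-\sigma_\nu\,e\cdot a_i$ for the back sheet.
\end{itemize}
The anchors of these sheets are the sites of generation $k+1$. An anchor of a sheet with component $i$ and orientation $\omega$ is given the unique family $\nu'$ such that $i\in J_{\nu'}$ and $\sigma_{\nu'}=\omega$. Thus even generations use the families $1,3$, and odd generations use $2,4$. It remains to choose the points $y_j$.

\begin{lemma}\label{sites}
The points $y_j$ can be chosen so that all requirements in the definition of a sheet are met and the following hold.
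\begin{enumerate}
\item[(A)] If a site $p$ of generation $k\ge1$ is an anchor of a sheet of component $j$, then $|p|\le R_k$ and $|a_l\cdot p|\ge R_k^{1/2}$ for all $l\ne j$.
\item[(B)] If $p^i$, $i\in I_\nu$, are sites of family $\nu$, not all equal, and $k$ is the largest of their generations, then $|\sum_{i\in I_\nu}a_i\cdot p^i|\ge R_k^{1/2}$.
\end{enumerate}
The tubes of each component are then disjoint and locally finite, the two sheets produced by one site are consecutive, and every component has a sheet.
\end{lemma}

\begin{proof}
Generation $k$ has $\prod_{j=1}^k8N_j\le e^{22/\delta_k}$ sites. Suppose that the sites have been chosen up to generation $k$. By (A), for $k\ge1$ the heights $z_0$ of generation $k$ lie in $[R_k^{1/2}/2,2R_k]$. They exceed all earlier heights, so ranks never change, and the slopes are at most $M_k$. Taking three equal sites in (B) gives
\begin{equation}\label{sep}
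|a_i\cdot(p-p')|\ge R_k^{1/2}\quad(i\in I_\nu)
\end{equation}
for distinct sites $p,p'$ of family $\nu$ whose larger generation is $k$. In particular there are no ties in the ranking.

We choose the points $y_j$ for all sheets of generation $k$ one at a time, each in the disc of radius $R_{k+1}/2$ of the corresponding plane $e^\perp$. We require the lower bounds in (A) and (B) with $2R_{k+1}^{1/2}$ on the right, and with each new site replaced by its projection $y_j$. At each choice there are at most $CM_{k+1}^3$ conditions. Each has the form $|a\cdot y+t|\ge2R_{k+1}^{1/2}$, where $t$ is already known and $a$ is one of finitely many fixed vectors not parallel to $e$. They exclude an area of at most $CM_{k+1}^3R_{k+1}^{3/2}=o(R_{k+1}^2)$, so a choice is possible. These conditions also give the required separation of $y_0,\dots,y_N$. By \eqref{tube}, each anchor is within $3R_k$ of its projection. Hence (A) and (B) hold up to generation $k+1$.

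Now order the sheets of component $i$ by the signed heights $a_i\cdot p_0$. By \eqref{sep}, the two sheets of one site are consecutive. Any two signed heights differ by at least $R_k^{1/4}$, where $k$ is the larger generation. The signed slopes $c\,e\cdot a_i$ are in the same order and differ by at least $100$. So \eqref{tube} shows that the tubes are disjoint and in this order. Tubes of generation $k\ge1$ avoid $B_{R_k^{1/2}/4}$, which gives local finiteness. Finally, for $k\ge1$ the front and back sheets have the same $e$ and opposite orientations. Hence all four families occur in generations $2$ and $3$.
\end{proof}

For $i\in I_\nu$, let $\tau_i=\sigma_\nu$ between the front and back sheets of component $i$ of any one site, and let $\tau_i=-\sigma_\nu$ elsewhere. In the tube of a sheet of component $i$ we have $\tau_i=\omega\sgn s$ for $s\ne0$. Define
$$(\lu_i,\uu_i)=\begin{cases}
(v^-,v^+)&\text{in a tube of component $i$ with }\omega=1,\\
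(-v^+,-v^-)&\text{in a tube of component $i$ with }\omega=-1,\\
(\tau_i-\eta,\tau_i+\eta)&\text{elsewhere.}
\end{cases}$$
By Lemma \ref{sheet}, $\lu\le\uu$ are $C^2$ maps from $\R^3$ into $Q=[-2,2]^{16}$. The next lemma shows that the coupling acts only near the sites.

\begin{lemma}\label{gate}
Let $u$ be $\lu$ or $\uu$. If $\Gamma_\nu(u(x))>0$, then $x\in B_{10\delta_k}(p)$ for a site $p$ of family $\nu$, where $k$ is the generation of $p$. For every such site and every $i\in I_\nu$,
$$\sigma_\nu u_i\le14\delta_k\ \text{ in }B_{10\delta_k}(p),\qquad\sigma_\nu u_i\ge\delta_k/4\ \text{ in }B_{\delta_k/2}(p).$$
\end{lemma}

\begin{proof}
For the front sheet of component $i$ of a site $p$, put $s_i=(e\cdot a_i)s$. Since $|\nabla h|=o(1)$,
\begin{equation}\label{si}
s_i=a_i\cdot(x-p)+2\delta_k+o(|x-p|).
\end{equation}
In the tube of this sheet, $\sigma_\nu u_i$ is within $\delta_k/10$ of one of the functions $U(s_i\pm\delta_k)$. This gives the two displayed bounds.

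Suppose that $\sigma_\nu u_i(x)>0$ for all $i\in I_\nu$. For each $i$, the point $x$ lies in or between the two tubes of component $i$ of some site $p^i$. Let $k$ be the largest generation of these four sites. By \eqref{tube},
$$|a_i\cdot(x-p^i)|\le2R_k^{1/4}+2M_k\log\br x.$$
Together with \eqref{tet}, this gives first $|x|\le CR_k$ and then $|a_i\cdot(x-p^i)|\le3R_k^{1/4}$. Adding, we get $|\sum a_i\cdot p^i|\le12R_k^{1/4}$. By (B), the $p^i$ are all equal to one site $p$. The positivity of $\sigma_\nu u_i(x)$ now forces $s_i\ge-1.2\delta_k$ for all $i\in I_\nu$. By \eqref{si} and \eqref{tet}, $(\frac13-o(1))|x-p|\le3.2\delta_k$. Hence $|x-p|<10\delta_k$.
\end{proof}

\begin{lemma}\label{three}
The maps $\lu,\uu$ form a barrier pair for $(G,\Gamma_1)$ in $\R^3$.
\end{lemma}

\begin{proof}
Condition \eqref{pair2} follows from Lemma \ref{gate}, because each generation is finite and $\delta_k\to0$. To prove \eqref{pair1}, let $u$ be either barrier and let $i\in I_\nu$. Write $\partial_iG(u)=f(u_i)+S_i+T_i$, where
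$$S_i=\partial_i\Gamma_\nu(u)\sum_{j\in J_\nu}\beta(\sigma_\nu u_j),\qquad T_i=\sum_{\nu':\,i\in J_{\nu'}}\sigma_{\nu'}\Gamma_{\nu'}(u)\beta'(\sigma_{\nu'}u_i).$$

By Lemma \ref{gate}, $S_i$ vanishes outside the balls $B_{10\delta_k}(p)$ around the sites of family $\nu$. Such a ball lies in $B_1(p_0)$, where $p_0$ is the base point of the front sheet of component $i$ produced by $p$. There
\begin{equation}\label{S}
|S_i|\le Cg(14\delta_k)^3\le\delta_k^{11}.
\end{equation}

Suppose that the term of $T_i$ with index $\nu'$ is nonzero at $x$. Then $x\in B_{10\delta_k}(p)$ for a site $p$ of family $\nu'$ and generation $k$. Also $|u_i(x)|\le\frac12$, so $x$ lies in a tube of component $i$. The generation $k'$ of this tube has parity opposite to that of $k$. It cannot exceed $k$, since $|x|\le R_k+1$. Hence $k'<k$, and \eqref{tube} gives $|a_i\cdot p|\le3R_{k-1}<R_k^{1/2}$. By (A), $p$ is an anchor of a sheet of component $i$, and by construction $\sigma_{\nu'}$ is the orientation of that sheet. So $T_i$ vanishes except near the anchors of component $i$.

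Let $p$ be such an anchor, on a sheet of generation $k$ and orientation $\omega$, and let $\nu'$ be its family. In $B_{10\delta_{k+1}}(p)$ we have $\omega T_i=\Gamma_{\nu'}(u)\beta'(\omega u_i)$ and $|s|\le\delta_k/5$. By Lemma \ref{sheet}(ii), $v^+>0$ and $-\frac14\le v^-\le-\delta_k/2$ in this ball. For the barrier with $\omega u_i=v^+$ we therefore have $T_i=0$ there. For the barrier with $\omega u_i=v^-$, Lemma \ref{gate} gives
\begin{equation}\label{T}
\omega T_i\ge g(\delta_{k+1}/4)^4g(\delta_k/2)\one_{B_{\delta_{k+1}/2}(p)}\ge e^{-17/\delta_{k+1}}\one_{B_{\delta_{k+1}/2}(p)}.
\end{equation}

Combine \eqref{S} and \eqref{T} with Lemma \ref{sheet}(iii), and recall that $\cN$ is odd. In every tube of component $i$ we obtain
$$\omega(\cN u_i-S_i-T_i)\ge\eta\ \text{ if }\omega u_i=v^+,\qquad\omega(\cN u_i-S_i-T_i)\le-\eta\ \text{ if }\omega u_i=v^-.$$
For either orientation, this says that
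$$-\Delta\uu_i\ge\partial_iG(\uu)+\eta,\qquad-\Delta\lu_i\le\partial_iG(\lu)-\eta.$$
Outside the tubes $S_i=T_i=0$, and the same inequalities follow from \eqref{L}.
\end{proof}

\section{Optimal dimensions for symmetric systems}\label{sThm}

We can now prove the main result.

\begin{thm}\label{thm1}
There is $H\in C^\infty(\R^{17};\R^{17})$, with $\partial_jH_i=\partial_iH_j\ge0$ on $\R^{17}$ for $i\ne j$, such that system \eqref{main} has
\begin{enumerate}
\item[(i)] for every $n\ge4$, a bounded $H$-monotone solution with $\partial_nu_i>0$ for all $i$;
\item[(ii)] for every $n\ge3$, a bounded stable solution.
\end{enumerate}
No component of these solutions is one-dimensional. Moreover, $\partial_jH_i(u)>0$ in $\R^n$ for $i\ne j$, and
\begin{equation}\label{energy}
\int_{B_R}|\nabla u|^2\le R^{n-1}e^{C\sqrt{\log R}}\quad\text{for }R\ge2.
\end{equation}
\end{thm}

\begin{proof}
It suffices to treat $n=4$ in (i) and $n=3$ in (ii), since we can add variables on which the solution does not depend. Apply Lemmas \ref{mono} and \ref{stab} to the barrier pair of Lemma \ref{three}. Take $\Gamma_0=\frac14\exp\sum_i(u_i-2)$, and take for $q$ the admissible function supported in $[0,1]$. Then \eqref{strict} holds. Since $K,K'\ge0$ on $\R$, the system with $H=\nabla\mathcal H$ is cooperative on all of $\R^{17}$. We obtain a monotone solution $(u,w)$ in $\R^4$ and a stable solution $(u^\infty,w^\infty)$ in $\R^3$. The off-diagonal entries are positive along both.

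The function $w^\infty$ is positive and tends to zero at infinity, so it is not one-dimensional. Each $u_i^\infty$ lies between the barriers. It therefore takes both signs, and it vanishes only in the disjoint sets $\{|s|\le1\}$ around its sheets. If it were one-dimensional, one of these sets would contain a plane. This is impossible, because $h(y)=c\log|y|+O(1)$ at infinity with $c>0$.

If a component of $(u,w)$ were one-dimensional, then, being strictly increasing in $x_4$, it would have a constant limit as $x_4\to+\infty$. We have just seen that this is not so.

It remains to prove \eqref{energy}; constants may now depend on $\delta_0$. The gradients are bounded, and $\nabla w$ decays exponentially in $x'$. Outside the tubes of component $i$ we have $|u_i-\tau_i|\le\eta$. There $T_i=0$, because $|u_i|>\frac12$. Also $S_i=0$, by Lemma \ref{gate} and the monotonicity of $\Gamma_\nu$. Hence $|\Delta u_i|\le C\br{x'}^{-8}$ there, and so $|\nabla u_i|\le C\br{x'}^{-8}$ at distance at least $1$ from the tubes.

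If a tube of generation $k$ meets $B_{R+1}\subset\R^3$, then $\delta_k^{-2}=\log R_k\le C\log R$. So there are at most $e^{C\sqrt{\log R}}$ such tubes. The unit neighbourhood of each has volume at most $CR^2\log R$ in $B_R\subset\R^3$. This gives \eqref{energy} for both solutions.
\end{proof}

One dimension higher, neither a polynomial nonlinearity nor the natural energy bound restores one-dimensional symmetry.

\begin{thm}\label{thm2}
There are $\mu,\theta>0$ such that system \eqref{main}, with $m=6$, $H=\nabla\mathcal H$ and
$$\mathcal H(u)=\sum_{i=1}^5\Big(u_i^2-\frac{u_i^4}2\Big)-\frac{u_6^2}2+\mu\Big(\frac{u_6^3}{3\theta}-\frac{u_6^4}{4\theta^2}\Big)\prod_{i=1}^5(1+u_i),$$
has a bounded $H$-monotone solution for every $n\ge5$ and a bounded stable solution for every $n\ge4$. No component of these solutions is one-dimensional, $\partial_jH_i(u)>0$ in $\R^n$ for $i\ne j$, and $\int_{B_R}|\nabla u|^2\le CR^{n-1}$ for $R\ge1$.
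\end{thm}

\begin{proof}
Apply Lemmas \ref{mono} and \ref{stab} to the barrier pair of Lemma \ref{four}, with $\Gamma_0=0$, $q(t)=t^2(1-t)$ and $u_6=w$. Condition \eqref{strict} holds because $\lu_i>-1$.

As before, $w^\infty$ is not one-dimensional. For $i\le5$, the difference $u_i^\infty-U(a_i\cdot x')$ tends to zero at infinity. If $u_i^\infty$ were one-dimensional, this difference would be invariant in some direction and hence zero. That contradicts $\cN u_i^\infty>0$. The claim for the monotone solution follows as in Theorem \ref{thm1}.

The barriers and interior gradient estimates give $|\nabla u_i|\le C(e^{-|a_i\cdot x'|}+\br{x'}^{-8})$ for $i\le5$, and $\nabla w$ decays exponentially in $x'$. This proves the energy bound. Higher dimensions follow by adding variables.
\end{proof}

\begin{remark}
In view of \eqref{growth}, the dimension $4$ for stable solutions in Theorem \ref{thm2} is optimal under the bound $CR^{n-1}$. We do not know whether monotone solutions in $\R^4$ with energy $O(R^3)$ must be one-dimensional. The numbers of components have not been optimized. Our monotone solutions have nonconstant limits as $x_n\to\pm\infty$, so they do not address the version of the conjecture with constant limits considered in \cite{savin}.
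\end{remark}

\end{document}
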